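\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\swapnumbers

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title{Short cycles and covers with small eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhantseva and Guentner showed that the iterated squares of the free
group define, over any closed Riemannian manifold with large fundamental
group, a tower of covers which has $\lambda_1\to 0$ and is not uniformly
coarsely equivalent to a tower coming from an amenable group. We give a
short, self-contained proof. The first assertion follows from one explicit
test function, and the second from the fact that a finite graph with as
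many edges as vertices contains a cycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. Suppose we are given
an epimorphism and a chain of normal subgroups of finite index,
\begin{equation*}
\label{setup}\tag{$*$}
  \rho\colon\pi_1(M)\twoheadrightarrow G,\qquad
  G=G_0\geqslant G_1\geqslant G_2\geqslant\cdots,\qquad
  \bigcap_{n} G_n=\{1\}.
\end{equation*}
The subgroups $\rho^{-1}(G_n)$ determine a tower of Riemannian covers
$M_n$ of $M$, with deck groups $\Gamma_n=G/G_n$. We write
$\lambda_1(M_n)$ for the least positive eigenvalue of the Laplacian on
$M_n$.

Towers with $\lambda_1(M_n)\to 0$ go back to Randol \cite{randol}, who
used cyclic covers. Further examples came from the work of Brooks
\cite{brooks}, Burger \cite{burger} and Sunada \cite{sunada}, always with
$G$ amenable. Arzhantseva and Guentner \cite{ag} found a tower whose
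large-scale geometry differs from that of all these examples. The purpose
of this note is to give a simpler proof of their result.

\begin{thmm}[Arzhantseva--Guentner]
Let $M$ be a closed Riemannian manifold having a finite cover $M_0$ with
an epimorphism $\rho\colon\pi_1(M_0)\twoheadrightarrow\F_2$ onto the free
group on two letters $a,b$. Let $(M_n)$ be the tower over $M_0$ defined by
\begin{equation*}
\label{squares}\tag{$**$}
  G_0=\F_2,\qquad G_{n+1}=\langle\, g^2 : g\in G_n\,\rangle .
\end{equation*}
Then $\lambda_1(M_n)\to 0$. Moreover, $(M_n)$ is neither uniformly
quasi-isometric nor uniformly coarsely equivalent to any tower obtained by
\textup{(\ref{setup})} from a closed Riemannian manifold and an amenable
group.
\end{thmm}

\noindent
The subgroups (\ref{squares}) are characteristic. They have finite index
by induction, because a finitely generated group of exponent two is
finite. Their intersection is trivial by Lemma~\ref{lem:girth} below.

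In \cite{ag} the first assertion is proved by estimating Cheeger constants
of homology covers of graphs, and then applying Brooks' comparison theorem.
The second is proved by means of Yu's Property~A. That argument needs a
uniform \v{S}varc--Milnor lemma, the coarse invariance of Property~A, and
both directions of Guentner's theorem that a box space has Property~A
exactly when the group is amenable \cite[Prop.~11.39]{roe}.

Other routes to the second assertion are available. The closest to ours
rest on the idea that amenability produces sets of bounded size and small
boundary, which a $4$-regular graph of large girth does not have. Forms of
this idea are due to Elek \cite{elek}, to Willett \cite{willett}, and to
Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite{ula}; see also Kaiser
\cite{kaiser}. These routes pass through an invariant (hyperfiniteness,
Property~A or uniform local amenability), which has to be established for
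one tower, carried across the maps, and refuted for the other.
Alternatively, Khukhro and Valette \cite{kv} and Das \cite{das} pass to a
limit and obtain a quasi-isometry of the groups. This requires the maps to
have coarsely dense images, which the definition in \cite{ag} does not
assume. Without density, Das constructs a measured coupling.

We use the same underlying idea, but need no invariant and no limit. From
a single map and a single F\o lner set we write down a finite graph, and
any cycle in that graph spells a short element of $G_n$. For the
eigenvalues, we observe that $M_n$ lies over a cyclic cover of degree
$2^n$, so that the classical test function for cyclic covers applies.
Beyond elementary facts about covering spaces, we rely only on Rayleigh's
principle, de~Rham's theorem and F\o lner's condition.

\section{Eigenvalues}

From now on $G=\F_2$, and $G_n$, $\Gamma_n$ and $M_n$ are those of the
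theorem. Rayleigh's principle, applied to real and imaginary parts, says
that
\begin{equation}
\label{rayleigh}
  \lambda_1(M_n)\int_{M_n}|u|^2\leqslant\int_{M_n}|du|^2
\end{equation}
for every smooth $u\colon M_n\to\mathbb{C}$ with integral zero. The first
assertion of the theorem is contained in the following estimate.

\begin{prop}\label{prop:eig}
There is a constant $C$ such that $\lambda_1(M_n)\leqslant C\,4^{-n}$ for
all $n\geqslant 1$.
\end{prop}

\begin{proof}
Let $\chi\colon\F_2\to\Z$ be the exponent sum of $a$. By (\ref{squares})
we have $\chi(G_{n+1})=2\chi(G_n)$, so $\chi(G_n)=2^n\Z$. By de~Rham's
theorem there is a closed real $1$-form $\omega$ on $M_0$ whose integral
over each based loop $\gamma$ is $\chi(\rho(\gamma))$. Its lift to $M_n$,
also written $\omega$, has periods in $2^n\Z$. Hence, with $p\in M_n$ the
base point,
\begin{equation*}
  u(x)=\exp\Big(\frac{2\pi i}{2^n}\int_p^x\omega\Big)
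\end{equation*}
is a well-defined smooth function on $M_n$. The deck transformation given
by $a$ is an isometry and multiplies $u$ by $e^{2\pi i/2^n}\neq 1$, so $u$
has integral zero. Since $|u|=1$ and $|du|=2\pi\,2^{-n}|\omega|$,
inequality (\ref{rayleigh}) gives the result with
$C=4\pi^2\max_{M_0}|\omega|^2$.
\end{proof}

\begin{rem}
The theorem asserts no rate of convergence, and we have not tried to
optimize ours. For the Cheeger constants of the $\Gamma_n$, a much faster
decay is shown in \cite{ag}.
\end{rem}

\section{Coarse inequivalence}

As in \cite{ag}, a family of metric spaces $(X_n)$ is called
\emph{uniformly coarsely equivalent} to a family $(Y_n)$ if there are maps
$f_n\colon X_n\to Y_n$ with the following property: for each $A$ there is
a $B$ such that, for all $n$ and all $x,y\in X_n$,
\begin{align}
  d(x,y)\leqslant A\ &\Longrightarrow\ d(f_n(x),f_n(y))\leqslant B,
     \label{upper}\\
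  d(x,y)\geqslant B\ &\Longrightarrow\ d(f_n(x),f_n(y))\geqslant A.
     \label{lower}
\end{align}
The images need not be coarsely dense. Quasi-isometries with constants
independent of $n$ have this property, so they need no separate treatment.

Let $H$ be a group, $S\subset H$ a finite set and $k$ a positive integer.
We call a map $f$ from $\Gamma_n$ to a quotient of $H$ an
\emph{$(S,k)$-map} if it is at most $k$-to-one and
\begin{equation*}
  f(xa),\ f(xb)\in f(x)S\qquad\text{for all }x\in\Gamma_n .
\end{equation*}
Here and below, a group acts on its quotients by right multiplication.

\begin{lem}\label{lem:fibre}
Let $(N_n)$ be a tower obtained by \textup{(\ref{setup})} from a closed
manifold $N$ and a group $H$, with deck groups $Q_n$. If $(M_n)$ is
uniformly coarsely equivalent to $(N_n)$, then there are $(S,k)$-maps
$\Gamma_n\to Q_n$ for all $n$, with $S$ and $k$ independent of $n$.
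\end{lem}

\begin{proof}
Identify $\Gamma_n$ with the fibre of $M_n$ over the base point of $M_0$,
so that the lift of a based loop $\gamma$ starting at $x$ ends at
$x\rho(\gamma)$. Let $G(r)\subset G$ consist of the images of the based
loops of length at most $r$. This set is finite, since closed balls in the
universal cover are compact. Lifting loops and projecting shortest paths
shows that, for $x,y\in\Gamma_n$,
\begin{equation*}
  d(x,y)\leqslant r\iff y\in x\,G(r).
\end{equation*}
The same holds for $Q_n\subset N_n$, with finite sets $H(r)\subset H$.

Every point of $N_n$ lies within $\diam N$ of $Q_n$. Moving the values of
$f_n$ by this much affects only the constants in (\ref{upper}) and
(\ref{lower}), so we may assume that $f_n(\Gamma_n)\subset Q_n$. Choose
$A>0$ with $a,b\in G(A)$, and take the corresponding $B$. For
$x,y\in\Gamma_n$, (\ref{upper}) shows that $f_n(xa)$ and $f_n(xb)$ lie in
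$f_n(x)H(B)$, and (\ref{lower}) shows that $f_n(y)=f_n(x)$ forces
$y\in x\,G(B)$. Take $S=H(B)$ and $k=\#G(B)$.
\end{proof}

The second assertion of the theorem therefore follows from the next
proposition.

\begin{prop}\label{prop:main}
Let $H$ be amenable, and fix $S$ and $k$. If $n$ is large enough, there is
no $(S,k)$-map from $\Gamma_n$ to any quotient of $H$.
\end{prop}

We shall show that such a map produces a short word in $G_n$, contrary to
the following lemma. The lemma is a standard case of Levi's theorem
\cite[Ch.~I, Prop.~3.3]{ls}, and we include the argument. Graphs may have
loops and multiple edges, so a cycle may have length one or two.

\begin{lem}\label{lem:girth}
Every non-empty reduced word in $G_n$ has length greater than $n$.
\end{lem}

\begin{proof}
By induction, it suffices to show that no shortest non-empty reduced word
$w\in G_n$ lies in $G_{n+1}$. The elements of $G_n$ trace closed paths at
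the identity in the Cayley graph of $\Gamma_n$, whose edges are $x\to xa$
and $x\to xb$. The path of $w$ does not backtrack, and by minimality it
repeats no vertex before closing up. So it crosses its first edge exactly
once. Counting crossings of that edge modulo $2$ defines a homomorphism
$G_n\to\Z/2$, which vanishes on all squares but not on $w$.
\end{proof}

Recall F\o lner's condition \cite{folner}: $H$ is amenable if and only if,
for every finite $S\subset H$ and every $\varepsilon>0$, there is a finite
non-empty set $F\subset H$ with
\begin{equation}
\label{folner}
  \#\{\,t\in F : st\in F\,\}\geqslant(1-\varepsilon)\,\#F
  \qquad\text{for all }s\in S.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $F$ as in (\ref{folner}) with $\varepsilon=\frac12$. Given an
$(S,k)$-map $f$ on $\Gamma_n$, we show that $n<k\,\#F$.

Form a labelled graph with vertex set $\Gamma_n\times F$ as follows. For
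each $x\in\Gamma_n$ and $c\in\{a,b\}$, choose one $s\in S$ with
$f(xc)=f(x)s$, and draw an edge
\begin{equation*}
  (x,st)\ \xrightarrow{\ c\ }\ (xc,t)
  \qquad\text{for every $t\in F$ with $st\in F$.}
\end{equation*}
There are at least $2\,\#\Gamma_n\cdot\frac12\,\#F$ edges, and this is the
number of vertices. Hence the graph contains a cycle, ignoring directions.

The function $(x,t)\mapsto f(x)t$ agrees at the two ends of every edge, so
it is constant on the cycle. It takes each value at most $k$ times for
each $t\in F$. The cycle therefore has length at most $k\,\#F$.

Let $w$ be the word read around the cycle, where an edge labelled $c$ and
crossed backwards is read as $c^{-1}$. At most one edge with a given label
enters any vertex, and at most one leaves it, so $w$ is reduced. Following
the first coordinate around the cycle gives $xw=x$ for some
$x\in\Gamma_n$, so $w\in G_n$. By Lemma~\ref{lem:girth}, $n<k\,\#F$.
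\end{proof}

The theorem is now proved. We end with two comments on its formulation.
First, the bound $k\,\#F$ does not depend on the quotient of $H$. The
conclusion is therefore unaffected by reindexing the amenable tower, or by
passing to a subsequence of $(M_n)$.

Second, the $M_n$ are regular covers of $M_0$, but need not be regular over
$M$. To obtain regular covers of $M$ with the same two properties, replace
$\rho^{-1}(G_n)$ by its normal core $K_n$ in $\pi_1(M)$. The test function
of Proposition~\ref{prop:eig} pulls back to the new cover and gives the
same bound. In Lemma~\ref{lem:fibre} and Proposition~\ref{prop:main},
replace $G$ by $\pi_1(M)$ and $\Gamma_n$ by $\pi_1(M)/K_n$, and let $a$ and
$b$ act through fixed preimages under $\rho$. A word $w$ in $a,b$ with
$xw=x$ still belongs to $G_n$, so both proofs apply unchanged.

\begin{thebibliography}{99}

\bibitem{ag}
G.~Arzhantseva and E.~Guentner,
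\emph{Coarse non-amenability and covers with small eigenvalues},
Math. Ann. \textbf{354} (2012), 863--870; arXiv:1009.1966.

\bibitem{ula}
J.~Brodzki, G.~A. Niblo, J.~\v{S}pakula, R.~Willett and N.~Wright,
\emph{Uniform local amenability},
J. Noncommut. Geom. \textbf{7} (2013), 583--603.

\bibitem{brooks}
R.~Brooks,
\emph{The spectral geometry of a tower of coverings},
J. Differential Geom. \textbf{23} (1986), 97--107.

\bibitem{burger}
M.~Burger,
\emph{Estimation de petites valeurs propres du laplacien d'un
rev\^etement de vari\'et\'es riemanniennes compactes},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 191--194.

\bibitem{das}
K.~Das,
\emph{From the geometry of box spaces to the geometry and measured
couplings of groups}, arXiv:1512.08828.

\bibitem{elek}
G.~Elek,
\emph{The combinatorial cost},
Enseign. Math. (2) \textbf{53} (2007), 225--235; arXiv:math/0608474.

\bibitem{folner}
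E.~F\o lner,
\emph{On groups with full Banach mean value},
Math. Scand. \textbf{3} (1955), 243--254.

\bibitem{kaiser}
T.~Kaiser,
\emph{Combinatorial cost: a coarse setting},
Trans. Amer. Math. Soc. \textbf{372} (2019), 2855--2874.

\bibitem{kv}
A.~Khukhro and A.~Valette,
\emph{Expanders and box spaces},
Adv. Math. \textbf{314} (2017), 806--834; arXiv:1509.01394.

\bibitem{ls}
R.~C. Lyndon and P.~E. Schupp,
\emph{Combinatorial group theory}, Springer, 1977.

\bibitem{randol}
B.~Randol,
\emph{Small eigenvalues of the Laplace operator on compact Riemann
surfaces}, Bull. Amer. Math. Soc. \textbf{80} (1974), 996--1000.

\bibitem{roe}
J.~Roe,
\emph{Lectures on coarse geometry},
University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem{sunada}
T.~Sunada,
\emph{Riemannian coverings and isospectral manifolds},
Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{willett}
R.~Willett,
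\emph{Property A and graphs with large girth},
J. Topol. Anal. \textbf{3} (2011), 377--384.

\end{thebibliography}

\end{document}
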